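# Exact Limits for Two Relaxations of the Gaussian AVC

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sarwate and Gastpar showed that $O(\log n)$ shared random bits achieve the randomized coding capacity of the Gaussian arbitrarily varying channel, with maximal error $o(n/K)$ for $K\gg n$ keys. We find the exact asymptotics of this error near capacity. For every unbounded, subexponential key size $K\to\infty$, the optimal error at rate $R$ is $(\lfloor\kappa(R)\rfloor+o(1))/K$, where $\kappa$ is explicit and the isolated rates with integer $\kappa(R)$ are excluded. In particular, capacity is achievable if and only if $K\to\infty$. We also determine, for all powers, the deterministic coding capacity when an additional Gaussian interference is known to the transmitter. This disproves their conjecture that their dirty paper scheme is optimal.

## 1 Introduction

An arbitrarily varying channel (AVC) describes communication against a jammer who knows the code [1]. In the Gaussian AVC the transmitter has power $\Gamma$, the jammer has power $\Lambda$, and the receiver also sees Gaussian noise of variance $\sigma^2$. With unlimited common randomness the capacity is [2]
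$$C_r=\frac12\log\Big(1+\frac\Gamma\nu\Big),\qquad \nu=\Lambda+\sigma^2 .$$
With deterministic codes and average error it is $C_r$ for $\Gamma>\Lambda$, and zero otherwise [3].

Sarwate and Gastpar [4] asked which modest resources remove this dichotomy. We sharpen their results for two such resources.

1. The first is a short secret key. They proved that $O(\log n)$ bits suffice and asked whether that many are needed. We show that, near capacity, an optimal code loses exactly $\lfloor\kappa(R)\rfloor$ of its keys to the jammer. This number does not depend on the blocklength, and it grows like $1/(C_r-R)$.
2. The second is an interference of power $\sigma_t^2$ known to the transmitter. They found the capacity for some parameters, and we find it for all. It equals $C_r$ exactly when $\Lambda\le\Gamma+\sigma_t^2$, and it is positive exactly when $\Lambda<(\sqrt\Gamma+\sigma_t)^2$.

Each model is defined in its own section, where we also discuss related work.

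Logarithms are natural. We normalize $\langle x,y\rangle=\frac1n\sum_i x_iy_i$, so $\|x\|^2$ is the power of $x$. The orthogonal projection onto $F$ is $\Pi_F$. A random vector is *isotropic* if its law is rotation invariant. We use four standard facts [5, 6].

* **(F1)** If $X\neq0$ is isotropic, $v\ne0$ is fixed and $0<r<1$, then $\mathbb P(\langle X,v\rangle\ge r\|X\|\|v\|)=(1-r^2)^{n/2}e^{o(n)}$.
* **(F2)** A ball of radius $r$ contains a $\xi$-net of size at most $(1+2r/\xi)^n$.
* **(F3)** If $X\neq0$ is isotropic and $\dim F=d$, then $\|\Pi_FX\|^2/\|X\|^2$ has the $\mathrm{Beta}(\frac d2,\frac{n-d}2)$ law. It lies in $(1\pm\epsilon)d/n$ except with probability $2e^{-c(\epsilon)d}$, where $c(\epsilon)>0$. The same holds for fixed $X$ and uniformly random $F$.
* **(F4)** (Strong converse.) Let $R>\frac12\log(1+P/v)$. On the Gaussian channel with noise variance $v$, the best average success probability of $\lceil e^{nR}\rceil$ codewords of power at most $P$ tends to zero.

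## 2 Coding with Few Keys

Reducing a randomized code to a few sampled codes goes back to Ahlswede [7]. Hughes and Thomas [8] related key size to error exponents. For finite alphabets and finite-dimensional quantum channels, a key size independent of $n$ is known to suffice for a fixed positive error [9, 10]. That work already suggests an error of order $1/K$. Our contribution is the exact constant, which requires both a different decoder and a converse.

Jammers who observe the codeword, perfectly or through noise, are studied with logarithmic keys in [11, 12]. Encoders with private randomness are studied in [13]. As in [4], we allow neither.

### 2.1 Channel model

The output is
$$Y=x+s+W\in\mathbb R^n,\qquad \|x\|^2\le\Gamma,\quad\|s\|^2\le\Lambda,$$
where $W$ has i.i.d. $\mathcal N(0,\sigma^2)$ entries. In this section $\Gamma,\Lambda,\sigma^2>0$.

A randomized code with $N$ messages and key size $K$ consists of a distribution $(p_k)$ on $[K]$, codewords $x_{m,k}$ of power at most $\Gamma$, and decoders $\psi_k:\mathbb R^n\to[N]$. Its maximal error is
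$$\max_{m}\ \sup_{\|s\|^2\le\Lambda}\ \sum_k p_k\,\mathbb P\big(\psi_k(x_{m,k}+s+W)\ne m\big).$$
Let $\varepsilon^*(n,R,K)$ be the infimum of this error over codes with $N=\lceil e^{nR}\rceil$. It is nonincreasing in $K$ and nondecreasing in $R$.

### 2.2 Main results

Theorem 2 of [4] gives $\varepsilon^*=o(n/K)$ when $R<C_r$, $K/n\to\infty$ and $\log K=o(n)$. For $0<R<C_r$, define
$$\kappa(R)=\frac{\Gamma e^{-2R}}{\Gamma-\nu(e^{2R}-1)} .$$
Expanding the denominator at $C_r$ gives
$$\kappa(R)\sim\frac{\Gamma\nu}{2(\Gamma+\nu)^2}\cdot\frac1{C_r-R}\qquad(R\uparrow C_r).$$

**Theorem 1.** *There is $R_0<C_r$, depending only on $\Gamma,\Lambda,\sigma^2$, such that the following hold for every $R\in(R_0,C_r)$.*

*(a) There is $c>0$ such that, if $\log K=o(n)$, then for all large $n$,*
$$\varepsilon^*(n,R,K)\le\frac{\lfloor\kappa(R)\rfloor}{K}+e^{-cn}.$$

*(b) For each $\delta>0$ there are $K_0,n_0$ such that, for all $K\ge K_0$ and $n\ge n_0$,*
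$$\varepsilon^*(n,R,K)\ge\frac{\lceil\kappa(R)\rceil-1-\delta}{K}.$$

*Consequently, if $\kappa(R)$ is not an integer, $K\to\infty$ and $\log K=o(n)$, then*
$$\lim_{n\to\infty}K\,\varepsilon^*(n,R,K)=\lfloor\kappa(R)\rfloor .$$

**Corollary 1.** *All rates below $C_r$ are achievable with key size $K(n)$ if and only if $K(n)\to\infty$.*

*Proof.* By monotonicity it suffices to consider $R$ near $C_r$. If $K\to\infty$, apply (a) with $\min(K,n)$ keys. If $K\le K_1$ along a subsequence, apply (b) with $\max(K_0,K_1)$ keys. ∎

### 2.3 Analysis

In the converse, the jammer cancels a small part of several possible codewords and spends its remaining power on noise. This adapts the scale-and-babble attack of [14, 12] to a jammer who knows $K$ candidates for the codeword.

The cancelling signal itself carries information about the message. Our decoder recovers that information by comparing $Y$ with the span of several codewords of one message.

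#### A measure of dependence

For linearly independent lists of vectors, put
$$D(v\mid V)=\log\frac{\|v\|}{\operatorname{dist}(v,\operatorname{span}V)},\qquad D(v_1,\dots,v_p\mid V)=\sum_{i=1}^p D(v_i\mid V,v_1,\dots,v_{i-1}).$$
Then $D(U):=D(U\mid\emptyset)$ is $-\frac12\log\det$ of the Gram matrix of the normalized vectors, and $D(U\mid V)=D(V,U)-D(V)$. So order is irrelevant, and the chain rule holds:
$$D(U,U'\mid V)=D(U\mid V)+D(U'\mid V,U).$$
Also, $D(U\mid V)$ is nonnegative, depends on $V$ only through its span, and is nondecreasing in that span. Expanding $D(U,y\mid V)$ in two ways gives
$$D(U\mid V,y)=D(U\mid V)+\log\frac{\operatorname{dist}(y,\operatorname{span}V)}{\operatorname{dist}(y,\operatorname{span}(U,V))}. \tag{1}$$

**Lemma 1.** *Fix $q$ and $a>0$. Let $U$ consist of independent nonzero isotropic vectors, and let $V$ be a fixed list, with $|U|+|V|\le q$. Then $\mathbb P(D(U\mid V)\ge a)\le e^{-na+o(n)}$, uniformly in $V$.*

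*Proof.* If $v$ is isotropic and $V'$ spans $d$ dimensions, $1\le d<q$, then (F3) gives
$$\mathbb E\,e^{(n-q)D(v\mid V')}=\frac{\mathrm B(\frac{q-d}2,\frac d2)}{\mathrm B(\frac{n-d}2,\frac d2)}=O(n^{d/2}).$$
For $d=0$ the expectation is 1. Successive conditioning gives $\mathbb E\,e^{(n-q)D(U\mid V)}\le n^{O(1)}$. Now apply Markov's inequality. ∎

#### The code

We first fix constants that depend only on the channel. Choose $\theta\in(0,\Gamma/4)$ so small that
$$\frac{(\Gamma-4\theta)^2}{\Gamma(\Gamma+\Lambda+\theta)}>\frac{\Gamma}{\Gamma+\nu},\qquad \Delta:=\Gamma-4\theta-e^{-C_r}(\Gamma+7\theta)>0. \tag{2}$$
The first inequality can be met because $\sigma^2>0$. Put
$$r_0=\sqrt\Gamma+\sqrt\Lambda,\qquad Q=3+\frac{2r_0^2}{\sigma^2},\qquad L'=\frac{2\Gamma C_r(\sqrt\Gamma+3\sqrt\nu)^2}{\Delta^2}.$$

Given $R<C_r$, let $J=\lfloor\kappa(R)\rfloor+1$. Choose $0<\eta\le\min(\theta,\sigma^2/10)$ so small that $R'=R+\eta<C_r$ and, with $\lambda=e^{2R'}$,
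$$\Gamma-\frac{\Gamma/J+\eta}{\lambda}>(\lambda-1)(\nu+3\eta). \tag{3}$$
This is possible because at $\eta=0$ inequality (3) says $J>\kappa(R)$. We assume $\log K=o(n)$. We also assume $K\ge J$, since otherwise (a) is trivial.

1. Draw $x_{m,k}$, for $m\in[2N]$ and $k\in[K]$, independently and uniformly from the sphere of power $\Gamma$. Half of the messages will be discarded. The key is uniform.
2. A *block* $b=(m,A)$, with $A\subseteq[K]$ and $|A|=J$, stands for the list $(x_{m,k})_{k\in A}$.
3. An output $y$ *supports* $b$ if $D(b\mid y)>R'$, or if some block $b'$ of another message satisfies
$$D(b,b'\mid y)>2R'\quad\text{and}\quad D(b\mid y,b')>R'. \tag{4}$$
4. Given $y$ and the key $k$, the block $(m,A)$ is a *candidate* if $y$ supports it, $k\in A$, and $\langle x_{m,k},y\rangle\ge\Gamma-2\theta$. The decoder outputs the message of a candidate maximizing $D(b\mid y)$. If there is no candidate, its output is arbitrary.

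Almost surely, any $2J$ codewords together with the output are linearly independent. We ignore the exceptional null sets.

Condition (4) lets the decoder account for a codeword of another message hidden in the jamming signal. The next two lemmas limit how often such codewords can mislead it.

Call a key $k$ *exposed* for $(m,s)$ if $|\langle x_{m,k},s\rangle|>\theta$, or if $\langle x_{m',k},x_{m,k}+s\rangle\ge\Gamma-3\theta$ for some $m'\ne m$.

**Lemma 2.** *There is an integer $L$, depending only on the channel, such that with probability $1-o(1)$ over the codebook, every $(m,s)$ with $\|s\|^2\le\Lambda$ has at most $L$ exposed keys.*

*Proof.* Take a $\theta/(2\sqrt\Gamma)$-net of the jamming ball, and let $s_0$ be the net point nearest to $s$. If $k$ is exposed for $(m,s)$, then one of the following holds:

* $|\langle x_{m,k},s_0\rangle|>\theta/2$;
* $\|x_{m,k}+s_0\|^2\le\Gamma+\Lambda+\theta$, and $\langle x_{m',k},x_{m,k}+s_0\rangle\ge\Gamma-4\theta$ for some $m'\neq m$.

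For large $n$ we have $2N\le e^{nC_r}$. By (F1) and (2), the union of these two events has probability at most $e^{-c_1n}$, where $c_1>0$ depends only on the channel. For fixed $(m,s_0)$, the events for different keys are independent. So the conclusion fails with probability at most
$$e^{nC_r}\big(1+4\sqrt{\Gamma\Lambda}/\theta\big)^nK^{L+1}e^{-c_1(L+1)n}.$$
This tends to zero for a large enough constant $L$. ∎

**Lemma 3.** *Let $c_0=\min\{\eta,\theta^2/(8\Gamma\sigma^2)\}$. With probability $1-o(1)$ over the codebook, every $z$ with $\|z\|\le r_0$ satisfies*
$$\mathbb P_W\big(z+W\text{ supports a block containing a codeword }x\text{ with }\langle x,W\rangle>\theta\big)\le e^{-c_0n/8}.$$

*Proof.* Let $p(z)$ be the same probability with $\theta/2$ in place of $\theta$. We bound its moments over the codebook.

Give each supported block $b$ a *witness* $S$. Take $S=\{b\}$ if $D(b\mid y)>R'$, and otherwise take $S=\{b,b'\}$ from (4). In the second case the chain rule also gives $D(b'\mid y,b)>R'$. Thus every witness satisfies
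$$D(S'\mid y,S\setminus S')>|S'|R'\qquad\text{for all nonempty }S'\subseteq S, \tag{5}$$
where $|S'|$ counts blocks. (This is an analogue of the rigid extensions of Shelah and Spencer [15].)

Fix $z$ and an integer $t$. Then $\mathbb E\,p(z)^t$ is the probability that the event defining $p(z)$ occurs for each of $t$ independent noises $W_1,\dots,W_t$. Take a union bound over the indices of the witnesses $S_1,\dots,S_t$.

Call a block of $S_i$ *new* if its message does not occur in $S_1,\dots,S_{i-1}$. Condition on $W_1,\dots,W_{i-1}$ and on all codewords of those earlier messages.

* Suppose $S_i$ has no new block. There are $e^{o(n)}$ such choices. For each, the probability that one of its codewords has $\langle x,W_i\rangle>\theta/2$ is at most $2Je^{-c_0n}$.
* Suppose $S_i$ has $q\in\{1,2\}$ new blocks. There are at most $e^{nqR+o(n)}$ such choices. Condition also on $W_i$, and apply Lemma 1 to the new blocks. For each choice, (5) has probability at most $e^{-nqR'+o(n)}$.

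Each step therefore contributes a factor of at most $e^{-c_0n+o(n)}$. Hence $\mathbb E\,p(z)^t\le e^{-tc_0n+o(n)}$, uniformly in $z$, and
$$\mathbb P\big(p(z)>e^{-c_0n/2}\big)\le e^{-tc_0n/2+o(n)}.$$

Let $\xi=\min\{\theta/(2\sqrt\Gamma),\sigma\sqrt{c_0}/2\}$, and choose $t$ with $tc_0/2>\log(1+2r_0/\xi)$. With probability $1-o(1)$, we have $p(z_0)\le e^{-c_0n/2}$ at all points of a $\xi$-net of the ball of radius $r_0$.

Now let $\|z-z_0\|\le\xi$. Let $\mathcal Y$ be the set of outputs $y$ that support a block containing some $x$ with $\langle x,y-z\rangle>\theta$. Then $\mathbb P(z_0+W\in\mathcal Y)\le p(z_0)$. The likelihood ratio of $z+W$ to $z_0+W$ has second moment at most $e^{n\xi^2/\sigma^2}$. By Cauchy–Schwarz,
$$\mathbb P(z+W\in\mathcal Y)\le p(z_0)^{1/2}e^{n\xi^2/(2\sigma^2)}\le e^{-c_0n/8}.\qquad∎$$

The constants $L,L',Q$ do not depend on $R$, whereas $\kappa(R)\to\infty$ as $R\uparrow C_r$. We can therefore choose $R_0\in[C_r/2,C_r)$ such that
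$$\kappa(R)>\max\{(1+Q)(L+L'),\ 2+\Gamma/\Lambda\}\qquad\text{for }R_0<R<C_r. \tag{6}$$

#### Proof of Theorem 1(a)

Choose $\eta'\in(0,\eta]$ so small that any $J$ vectors of power $\Gamma$ with pairwise inner products in $[-\eta',\eta']$ have $D\le\eta$. By (F1), the probability that two codewords of a given message violate this inner product bound is at most $K^2e^{-\Omega(n)}=o(1)$.

So there is a codebook satisfying Lemmas 2 and 3 in which $N$ messages have no violation. Keep only those messages. Both lemmas remain true, and every block now has $D(b)\le\eta$.

Fix $m$ and an admissible $s$. For a noise realization $w$, write
$$x_k=x_{m,k},\qquad u=s+w,\qquad y_k=x_k+u.$$
Call $w$ *good* if both of the following hold:

* $|\|w\|^2-\sigma^2|$, $|\langle w,s\rangle|$ and all $|\langle w,x_k\rangle|$ are at most $\eta$;
* for every $k$, each codeword $x$ in a block supported by $y_k$ has $\langle x,w\rangle\le\theta$.

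Gaussian tail bounds, Lemma 3 and $K=e^{o(n)}$ show that $W$ is good except with probability $e^{-cn}$, uniformly in $(m,s)$. It thus suffices to prove that, for good $w$, the output $y_k$ is decoded wrongly for fewer than $J$ keys $k$.

Suppose instead that all keys in a set $A$ of size $J$ fail. Put $b=(m,A)$ and
$$G_k=e^{2(D(b\mid y_k)-R')},\qquad k\in A.$$
We show that the mean of the $G_k$ is both greater than 1 and at most 1. Goodness gives
$$\|u\|^2\le\nu+3\eta\le2\nu,\qquad \tfrac12\sigma^2\le\|y_k\|^2\le r_0^2+\tfrac32\sigma^2. \tag{7}$$

*Step 1: the mean exceeds 1.* Let $p$ be the projection of $u$ onto $\operatorname{span}b$, and let $r^2=\|u\|^2-\|p\|^2$. Every $y_k$ with $k\in A$ is at distance $r$ from that span. So (1) gives
$$G_k=e^{2D(b)}\frac{\|y_k\|^2}{\lambda r^2}. \tag{8}$$
The average $\bar x=\frac1J\sum_{k\in A}x_k$ satisfies $\|\bar x\|^2\le\Gamma/J+\eta$. Completing the square and using (3) and (7),
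$$\begin{aligned}\frac1J\sum_{k\in A}\|y_k\|^2-\lambda r^2&=\Gamma+2\langle\bar x,p\rangle+\lambda\|p\|^2-(\lambda-1)\|u\|^2\\&\ge\Gamma-\frac{\|\bar x\|^2}{\lambda}-(\lambda-1)\|u\|^2>0.\end{aligned}$$
Therefore $\sum_{k\in A}(G_k-1)>0$.

*Step 2: unexposed keys do not support $b$.* Let $k\in A$ be unexposed. Such a key exists because $J>L$. It satisfies
$$|\langle x_k,u\rangle|\le2\theta,\qquad\langle x_k,y_k\rangle\ge\Gamma-2\theta,\qquad\|y_k\|^2\le\Gamma+\nu+7\theta. \tag{9}$$
If $x_{m',k}$ with $m'\ne m$ lies in a block supported by $y_k$, then $\langle x_{m',k},y_k\rangle<\Gamma-3\theta+\theta$. So no block of another message is a candidate for key $k$.

If $y_k$ supported $b$, then $b$ would be a candidate and decoding would succeed. Hence $y_k$ does not support $b$. In particular, $G_k\le1$.

*Step 3: the best key has a strong competitor.* Let $j\in A$ maximize $G_j$, and write $G=G_j$. Steps 1 and 2, with (7) and (8), give $1<G\le Q$.

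By (8), $j$ also maximizes $\|y_k\|^2=2\langle x_k,y_k\rangle-\Gamma+\|u\|^2$ over $A$. Comparison with an unexposed key gives $\langle x_j,y_j\rangle\ge\Gamma-2\theta$. Thus $b$ is a candidate for key $j$. Since that key fails, some block $b'$ of another message has $D(b'\mid y_j)\ge D(b\mid y_j)$.

For every $k\in A$ we have $\operatorname{span}(y_k,b)=\operatorname{span}(y_j,b)$. Hence
$$D(b,b'\mid y_k)=D(b\mid y_k)+D(b'\mid y_j,b)\ge D(b\mid y_k)+D(b\mid y_j). \tag{10}$$

*Step 4: at most $L'$ unexposed keys in $A$ have $G_k>1/G$.* Let $k$ be such a key. By (10), $D(b,b'\mid y_k)>2R'$. Since $y_k$ does not support $b$, condition (4) and the chain rule force
$$D(b\mid y_k,b')\le R',\qquad D(b'\mid y_k)>R'. \tag{11}$$

Let $\Pi$ project onto the orthogonal complement of $\operatorname{span}b'$. The second inequality in (11), with (1), $D(b')\le\eta$ and $R>C_r/2$, gives
$$\|\Pi y_k\|^2\le e^{-2R}\|y_k\|^2\le e^{-C_r}(\Gamma+\nu+7\theta).$$
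Next apply (1) to the first inequality in (11). Both terms on the right of (1) are nonnegative, and $\operatorname{dist}(y_k,\operatorname{span}(b,b'))\le\|\Pi u\|$. We obtain
$$D(b\mid b')\le C_r,\qquad\|\Pi u\|^2\ge e^{-2C_r}\|\Pi y_k\|^2 .$$
Since $1-e^{-2C_r}=\Gamma/(\Gamma+\nu)$, these estimates give
$$\|\Pi y_k\|^2-\|\Pi u\|^2\le e^{-C_r}(\Gamma+7\theta).$$
On the other hand, (7) and (9) give
$$\|\Pi y_k\|^2-\|\Pi u\|^2=\langle\Pi x_k,x_k+2u\rangle\ge\Gamma-4\theta-(\sqrt\Gamma+3\sqrt\nu)\,\|x_k-\Pi x_k\|.$$
So $\|x_k-\Pi x_k\|\ge\Delta/(\sqrt\Gamma+3\sqrt\nu)$, and
$$D(x_k\mid b')=-\frac12\log\Big(1-\frac{\|x_k-\Pi x_k\|^2}{\Gamma}\Big)\ge\frac{C_r}{L'}.$$
Monotonicity gives $\sum_{i\in A}D(x_i\mid b')\le D(b\mid b')\le C_r$. So there are at most $L'$ such keys.

*Step 5: the mean is at most 1.* Let $\ell$ be the number of $k\in A$ with $G_k>1/G$. By Lemma 2 and Step 4, $\ell\le L+L'$. Using $1<G\le Q$ and (6),
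$$\sum_{k\in A}(G_k-1)\le\ell(G-1)-(J-\ell)\frac{G-1}{G}\le(G-1)\Big(\ell-\frac{J-\ell}Q\Big)\le0.$$
This contradicts Step 1. ∎

#### Proof of Theorem 1(b)

For this proof set $J=\lceil\kappa(R)\rceil-1$ and $\lambda=e^{2R}$. By (6), $J\ge2$ and $\Gamma/J<\Lambda$. Take any $\eta>0$ small enough that $\mu=1/J-\eta>1/\kappa(R)$. Define
$$t=\frac{\sqrt{\Gamma\mu}}{\lambda},\qquad P=\Gamma\Big(1-\frac{2\mu}\lambda\Big)+t^2 .$$
Then $t^2<\Lambda$. The inequality $\mu>1/\kappa(R)$ is equivalent to $P<(\lambda-1)(\nu-t^2)$. So we can fix $\Lambda'\in(0,\Lambda-t^2)$ with
$$R>\frac12\log\Big(1+\frac{P}{\Lambda'+\sigma^2}\Big). \tag{12}$$

A family of unit vectors with all pairwise inner products below $-\eta$ has at most $1+1/\eta$ members, since its sum has nonnegative squared norm. By Ramsey's theorem there is $H=H(J,\eta)$ such that any $H$ unit vectors include $J$ with pairwise inner products at least $-\eta$.

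Every convex combination of those $J$ vectors has squared norm at least $1/J-\eta=\mu$. Normalizing the point of their convex hull nearest the origin gives a unit vector whose inner product with each of them is at least $\sqrt\mu$.

Now take any code with $K\ge HJ/\eta$, and order its keys so that $p_1\ge p_2\ge\cdots$. Write $x_{m,k}=\|x_{m,k}\|e_{m,k}$ with $\|e_{m,k}\|=1$. For each $m$ there are $A_m\subseteq[H]$ and a unit vector $v_m$ such that
$$\sum_{k\in A_m}p_k\ge\frac{(1-\eta)J}{K},\qquad\langle e_{m,k},v_m\rangle\ge\sqrt\mu\quad(k\in A_m).$$
Indeed, if $p_H\ge(1-\eta)/K$, apply the preceding argument to the first $H$ keys. Otherwise the first $H$ keys have total probability at least $\eta$. Then $p_1\ge\eta/H\ge J/K$, and we take $A_m=\{1\}$ and $v_m=e_{m,1}$.

Against message $m$ the jammer sends $S=-tv_m+Z$, where $Z$ has i.i.d. $\mathcal N(0,\Lambda')$ entries. This signal is admissible with probability $1-o(1)$. For $k\in A_m$, convexity and $\mu\le\frac12$ give
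$$\|x_{m,k}-tv_m\|^2\le\max_{0\le r\le\sqrt\Gamma}\big(r^2-2rt\sqrt\mu+t^2\big)=P.$$

For each $k\le H$, consider the code whose $m$th word is $x_{m,k}-tv_m$ if $k\in A_m$, and $0$ otherwise. By (12), fact (F4) applies to it with decoder $\psi_k$ and noise $Z+W$. Summing over the $H$ keys gives
$$\frac1N\sum_m\sum_{k\in A_m}\mathbb P\big(\psi_k(x_{m,k}-tv_m+Z+W)=m\big)=o(1).$$
So for some $m$, every key in $A_m$ fails with probability $1-o(1)$. This remains true after conditioning on $S$ being admissible.

The maximal error is therefore at least $(1-o(1))(1-\eta)J/K$, where $o(1)$ depends on neither $K$ nor the code. Taking $\eta$ small proves (b). ∎

## 3 Known Interference without a Key

Costa [16] showed that Gaussian interference known to the transmitter costs no rate. With common randomness this remains true under jamming, even if the jammer also knows the interference [17]. Without common randomness, [4] gives an achievable rate and an upper bound, and conjectures that the achievable rate is optimal. Chen and Boche [18] give deterministic coding bounds for related finite-alphabet channels.

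### 3.1 Channel model

The output is now
$$Y=X+T+s+W,$$
where $T$ has i.i.d. $\mathcal N(0,\sigma_t^2)$ entries and is independent of $W$. Here $\Gamma,\Lambda,\sigma_t^2>0$, and $\sigma^2=0$ is allowed.

A deterministic code has an encoder $X=\phi(M,T)$ with $\|X\|^2\le\Gamma$, and a decoder $\psi(Y)$. The message $M$ is uniform on $[N]$, with $N=\lceil e^{nR}\rceil$. The average error is
$$\bar\varepsilon=\sup_{\|s\|^2\le\Lambda}\mathbb P(\psi(Y)\ne M).$$
The capacity $\bar C_d$ is the supremum of the rates at which $\bar\varepsilon\to0$ is possible.

### 3.2 Main result

**Theorem 2.** *The deterministic coding capacity is*
$$\bar C_d=\begin{cases}\dfrac12\log\Big(1+\dfrac\Gamma\nu\Big),&\Lambda\le\Gamma+\sigma_t^2,\\[3mm]\dfrac12\log\Big(1+\dfrac1\nu\Big[\Gamma-\dfrac{(\Lambda-\Gamma-\sigma_t^2)^2}{4\sigma_t^2}\Big]\Big),&\Gamma+\sigma_t^2<\Lambda<(\sqrt\Gamma+\sigma_t)^2,\\[3mm]0,&\Lambda\ge(\sqrt\Gamma+\sigma_t)^2.\end{cases}$$

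For comparison, Corollary 1 of [4] attains $C_r$ under the condition
$$\Lambda<\frac{(\Gamma+\alpha_0\sigma_t^2)^2}{\Gamma+\alpha_0^2\sigma_t^2},\qquad\alpha_0=\frac{\Gamma}{\Gamma+\nu}. \tag{13}$$
By Cauchy–Schwarz, this threshold is always strictly below $\Gamma+\sigma_t^2$.

### 3.3 Analysis

The encoder removes the component of $X+T$ in a low-dimensional subspace, which we call a *notch*. This costs vanishing power. Inside the true notch the receiver sees only jamming and noise. In every other possible notch it sees the full power of $X+T$, which the jammer cannot cancel. The position of the notch therefore tells the receiver which codebook is in use.

Testing for a random signal that an adversary cannot remove is an idea used by Graves et al. [19] for authentication. The division of power between amplifying $T$ and dirty paper coding comes from Sutivong et al. [20]. The last step is Ahlswede's elimination technique [7], with the notch replacing the prefix that identifies the codebook.

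Put
$$\rho_*=\max\Big\{0,\frac{\Lambda-\Gamma-\sigma_t^2}{2\sigma_t\sqrt\Gamma}\Big\}.$$
The theorem says that $\bar C_d=\frac12\log(1+(1-\rho_*^2)\Gamma/\nu)$ if $\rho_*<1$, and that $\bar C_d=0$ otherwise.

Suppose $\rho_*<1$, and fix a positive $R$ below the claimed capacity. Choose $\rho\in(\rho_*,1)$ near $\rho_*$, and set $a=\rho\sqrt\Gamma/\sigma_t$. Then choose $\Gamma'$ just below $(1-\rho^2)\Gamma$, so that
$$R<\frac12\log\Big(1+\frac{\Gamma'}\nu\Big),\qquad P:=\Gamma'+(1+a)^2\sigma_t^2>\Lambda .$$

Let $X_0,T_0,Z_0$ be independent centered scalar Gaussians with variances $\Gamma',\sigma_t^2,\nu$. With $\alpha=\Gamma'/(\Gamma'+\nu)$ and $\beta=(1-\alpha)(1+a)$, define
$$U_0=X_0+\alpha(1+a)T_0,\qquad V_0=U_0+\beta T_0=X_0+(1+a)T_0.$$
Then $\mathbb EV_0^2=P$ and $\mathbb E(V_0-T_0)^2=\Gamma'+\rho^2\Gamma<\Gamma$. Costa's identity [16] gives
$$I(U_0;V_0+Z_0)-I(U_0;T_0)=\tfrac12\log(1+\Gamma'/\nu)>R. \tag{14}$$

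A random *component code* is built as follows.

1. Generate $\lceil N/n^2\rceil$ bins. Each has $\lceil e^{nI(U_0;T_0)}\rceil$ independent vectors, uniform on the sphere of power $\mathbb EU_0^2$.
2. Independently choose a uniformly random subspace $F$ of dimension $d=\lceil\sqrt n\rceil$.
3. To send bin index $m$, select the vector $U$ in that bin maximizing $\langle U,T\rangle$. Set
$$V=(I-\Pi_F)(U+\beta T),\qquad X=V-T.$$

If $X$ violates the power constraint, the encoder sends $0$ and we count an error. In the achievability analysis, $Y$ always denotes $V+s+W$. For a $d$-dimensional subspace $E$, write $e_E(y)=\sqrt{n/d}\,\|\Pi_Ey\|$.

**Lemma 4.** *There are constants $h,\gamma>0$ and a sequence $\delta_n\to0$ with the following property. Fix a bin $m$, an admissible $s$, and a family $\mathcal E$ of at most $n^2$ subspaces of dimension $d$. With probability at least $1-\delta_n$ over the component code, $T$ and $W$:*

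*(i) $\|X\|^2\le\Gamma$, and $\langle U,Y\rangle\ge\langle U',Y\rangle+\gamma$ for every vector $U'$ outside bin $m$;*

*(ii) $e_F(Y)\le h$;*

*(iii) $e_E(Y)\ge h+\gamma$ for every $E\in\mathcal E$.*

*Proof.* All limits below are in probability and uniform in $m$, $s$ and $\mathcal E$.

Let $r\in(0,1)$ be the correlation coefficient of $U_0$ and $T_0$. A bin has $\lceil(1-r^2)^{-n/2}\rceil$ independent vectors, so by (F1) the cosine between $U$ and $T$ tends to $r$. Thus the Gram matrix of $(U,T)$ tends to the covariance matrix of $(U_0,T_0)$. By (F3), $\|\Pi_F(U+\beta T)\|\to0$.

The vectors $U,T,W$ are isotropic, and $W$ is independent of $(U,T)$. Hence their inner products with $s$ tend to zero, as do $\langle W,U\rangle$ and $\langle W,T\rangle$. With $g=\mathbb EU_0V_0>0$, we get
$$\|X\|^2\to\Gamma'+\rho^2\Gamma,\quad\langle U,Y\rangle\to g,\quad\|V+W\|^2\to P+\sigma^2,\quad\|Y\|^2\le P+\nu+o(1).$$

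The vectors outside bin $m$ are independent of $Y$. There are at most $e^{n(R+I(U_0;T_0))+o(n)}$ of them. Moreover,
$$I(U_0;V_0+Z_0)=-\frac12\log\Big(1-\frac{g^2}{(P+\nu)\,\mathbb EU_0^2}\Big).$$
By (F1), (14) and a union bound, for small enough $\gamma$ they all satisfy $\langle U',Y\rangle\le g-2\gamma$ with probability $1-o(1)$. This proves (i).

Since $P>\Lambda$, we can decrease $\gamma$ and choose $h$ so that
$$\sqrt\nu<h<h+\gamma<\sqrt{P+\sigma^2}.$$
We have $\Pi_FY=\Pi_F(s+W)$, and $F$ is independent of $W$. So (F3) gives $e_F(Y)^2\le\nu+o(1)$, which proves (ii).

For $E\in\mathcal E$, let $E'=E\cap s^\perp$. This subspace has dimension at least $d-1$, and
$$\|\Pi_EY\|\ge\|\Pi_{E'}Y\|=\|\Pi_{E'}(V+W)\|.$$
The joint law of $(U,T,F,W)$ is rotation invariant, so $V+W$ is isotropic. Apply (F3) to each $E'$. The union bound costs $n^2e^{-\Omega(\sqrt n)}=o(1)$, which proves (iii). ∎

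*Proof of Theorem 2: achievability.* Draw $K=n^2$ independent component codes $\omega_1,\dots,\omega_K$, with notches $F_1,\dots,F_K$. A message is a pair $(k,m)$, sent as bin $m$ of $\omega_k$. The decoder first finds the index $\hat k$ minimizing $e_{F_{\hat k}}(Y)$. It then selects the bin of $\omega_{\hat k}$ containing the vector with the largest inner product with $Y$.

Fix $s$ and the components. Given $k$, define two probabilities over the uniform bin index, $T$ and $W$:

* $f_k^-$ is the probability that (i) or (ii) fails, or that (iii) fails for some $F_j$ with $j<k$;
* $f_k^+$ is the probability that (iii) fails for some $F_j$ with $j>k$.

The variable $f_k^-\in[0,1]$ is a function of $\omega_1,\dots,\omega_k$. By Lemma 4, its conditional mean given $\omega_1,\dots,\omega_{k-1}$ is at most $\delta_n$. Azuma's inequality gives
$$\mathbb P\Big(\frac1K\sum_kf_k^->\delta_n+n^{-1/4}\Big)\le e^{-n^{3/2}/2}.$$
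Revealing the components in reverse order gives the same bound for $f_k^+$.

A $(1/n)$-net of the jamming ball has $e^{O(n\log n)}$ points. So we can fix components for which both averages are at most $\delta_n+n^{-1/4}$ at every net point.

Moving $s$ by at most $1/n$ leaves $X$ unchanged and changes each decoding statistic by $O(n^{-1/2})$. For large $n$ this is less than $\gamma/2$. Thus (i)–(iii) at the nearest net point imply correct decoding at $s$, and
$$\bar\varepsilon\le2(\delta_n+n^{-1/4})\to0.$$
Removing the fewer than $n^2$ surplus messages multiplies this bound by $1+o(1)$.

*Converse.* Take codes of rate $R>0$ with $\bar\varepsilon\to0$. Put $V=X+T$ and $q=\mathbb P(\|V\|^2\le\Lambda)$. We first use symmetrization, as in [3].

Let $(M',V')$ be an independent copy of $(M,V)$. Let $\mathcal G$ be the event that both $V$ and $V'$ have power at most $\Lambda$. Regarding $V'$ as the jamming signal shows that
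$$\mathbb P\big(\mathcal G,\ \psi(V+V'+W)\ne M\big)\le\bar\varepsilon.$$
By symmetry, the same holds with $M'$ in place of $M$. When $M\neq M'$, the decoder misses at least one of them. Hence $q^2\le2\bar\varepsilon+1/N\to0$.

Define $\rho_n=\mathbb E\langle X,T\rangle/(\sigma_t\sqrt\Gamma)\in[-1,1]$. Then
$$(1-q)\Lambda\le\mathbb E\|V\|^2\le\Gamma+\sigma_t^2+2\rho_n\sigma_t\sqrt\Gamma,$$
so $\liminf\rho_n^2\ge\rho_*^2$. With $a_n=\rho_n\sqrt\Gamma/\sigma_t$, we also have $\mathbb E\|X-a_nT\|^2\le(1-\rho_n^2)\Gamma$.

Now let the jamming signal $S$ have i.i.d. $\mathcal N(0,\Lambda')$ entries, with $0<\Lambda'<\Lambda$. It is admissible with probability $1-o(1)$, so the error still vanishes. Fano's inequality and the Gaussian bound on differential entropy give
$$\begin{aligned}(1-o(1))\,nR&\le I(M;Y\mid T)\\&\le \mathsf h(X-a_nT+S+W)-\mathsf h(S+W)\\&\le\frac n2\log\Big(1+\frac{(1-\rho_n^2)\Gamma}{\Lambda'+\sigma^2}\Big).\end{aligned}$$
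Let $n\to\infty$ and then $\Lambda'\uparrow\Lambda$. Since $R>0$, we must have $\rho_*<1$, and $R\le\frac12\log(1+(1-\rho_*^2)\Gamma/\nu)$. ∎

### 3.4 Examples

Take $\Lambda=5$, $\sigma_t^2=2$ and $\sigma^2=1$, the parameters plotted in [4]. Theorem 2 gives positive capacity exactly when $\Gamma>(\sqrt5-\sqrt2)^2\approx0.68$. It gives capacity $C_r$ exactly when $\Gamma\ge3$, whereas condition (13) requires $\Gamma$ above about $3.7$.

At $\Gamma=3$ the capacity is $\frac12\log\frac32$. The rate in [4, Theorem 4] is a constrained maximum over two parameters $(\alpha,\rho)$. For fixed $\rho$, its objective has a unique maximizer in $\alpha$, with value $\frac12\log(1+(1-\rho^2)\Gamma/\nu)$, and tends to $-\infty$ as $|\alpha|\to\infty$.

The objective can therefore approach $\frac12\log\frac32$ only near Costa's point $(\frac13,0)$. There the constraint is (13), which reads $5<121/29$. It fails at that point and in a neighborhood of it. So the rate of [4] is strictly below capacity, and the conjecture is false.

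In the watermarking model of [4] we have $\sigma^2=0$, and $T$ is the covertext. For fixed $\Gamma$, their scheme needs covertext variance of order $\Lambda^{3/2}$ to attain the randomized coding capacity. By Theorem 2, the exact requirement is $\sigma_t^2\ge\Lambda-\Gamma$.

## 4 Conclusion

We have found exact limits for two relaxations of the Gaussian AVC. With a short key, the error near capacity is set by the number of codewords that the jammer can partially cancel at once. With known interference, the jammer must match the full power of $X+T$, including the part that the receiver never decodes.

Theorem 2 covers all powers, but Theorem 1 leaves some cases open. When $\kappa(R)$ is an integer, its two constants differ by one. For $R\le R_0$, monotonicity gives error $O(1/K)$ for subexponential $K$, but we do not know the best constant. Finally, Lemmas 2 and 3 use $\sigma^2>0$, and we do not know whether Theorem 1 holds without receiver noise.

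## References

[1] D. Blackwell, L. Breiman and A. J. Thomasian, "The capacities of certain channel classes under random coding," *Ann. Math. Statist.*, vol. 31, 1960.

[2] B. Hughes and P. Narayan, "Gaussian arbitrarily varying channels," *IEEE Trans. Inf. Theory*, vol. 33, 1987.

[3] I. Csiszár and P. Narayan, "Capacity of the Gaussian arbitrarily varying channel," *IEEE Trans. Inf. Theory*, vol. 37, 1991.

[4] A. D. Sarwate and M. Gastpar, "Relaxing the Gaussian AVC," arXiv:1209.2755.

[5] C. E. Shannon, "Probability of error for optimal codes in a Gaussian channel," *Bell Syst. Tech. J.*, vol. 38, 1959.

[6] R. Vershynin, *High-Dimensional Probability*, Cambridge University Press, 2018.

[7] R. Ahlswede, "Elimination of correlation in random codes for arbitrarily varying channels," *Z. Wahrsch. Verw. Gebiete*, vol. 44, 1978.

[8] B. L. Hughes and T. G. Thomas, "On error exponents for arbitrarily varying channels," *IEEE Trans. Inf. Theory*, vol. 42, 1996.

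[9] H. Boche and J. Nötzel, "Arbitrarily small amounts of correlation for arbitrarily varying quantum channels," arXiv:1301.6063.

[10] H. Boche and R. F. Schaefer, "Arbitrarily varying wiretap channels with finite coordination resources," *Proc. IEEE ICC Workshops*, 2014.

[11] S. Bhattacharya, A. J. Budkuley and S. Jaggi, "Shared randomness in arbitrarily varying channels," *Proc. IEEE ISIT*, 2019.

[12] Y. Zhang, S. Vatedka, S. Jaggi and A. D. Sarwate, "Quadratically constrained myopic adversarial channels," arXiv:1801.05951.

[13] F. Haddadpour, M. Jafari Siavoshani, M. Bakshi and S. Jaggi, "On AVCs with quadratic constraints," arXiv:1301.6345.

[14] A. D. Sarwate, "An AVC perspective on correlated jamming," *Proc. SPCOM*, 2012.

[15] S. Shelah and J. Spencer, "Zero-one laws for sparse random graphs," *J. Amer. Math. Soc.*, vol. 1, 1988.

[16] M. H. M. Costa, "Writing on dirty paper," *IEEE Trans. Inf. Theory*, vol. 29, 1983.

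[17] A. J. Budkuley, B. K. Dey and V. M. Prabhakaran, "Communication in the presence of a state-aware adversary," arXiv:1509.08299.

[18] Y. Chen and H. Boche, "Robust joint message and state transmission under arbitrarily varying jamming," arXiv:2501.10896.

[19] E. Graves, A. Beemer, J. Kliewer, O. Kosut and P. Yu, "Keyless authentication for AWGN channels," arXiv:2111.06386.

[20] A. Sutivong, M. Chiang, T. M. Cover and Y.-H. Kim, "Channel capacity and state estimation for state-dependent Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 51, 2005.
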